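# Gap Nodes of Bi-2212 to All Orders in the Incommensurate Superlattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Models for the gap nodes of Bi-2212 have kept two or three of the infinitely many Fermi surface sheets coupled by the incommensurate superlattice. Here all of them are kept. We prove that a nodal superconductor with a weak Diophantine modulation is congruent to a uniform one with the same number of nodes, except for a set of chemical potentials of small measure. The exceptional set cannot be removed. This answers a question left open by Berg, Chen and Kivelson. For Bi-2212 we show that a weak superlattice can never gap the $d$-wave state, although it can gap the state $\cos k_x\cos k_y$. We also bound the displacement of the $Y$ quadrant node at the measured coupling, and find the threshold for new nodes at every order.

## 1. Introduction

Angle-resolved photoemission (ARPES) constrains the pairing symmetry of a cuprate mainly by locating its gap nodes. In Bi-2212 this is complicated by a superlattice with wave vector near $0.21(\pi,\pi)$. Norman, Randeria, Ding and Campuzano [1] analysed data showing two nodes per quadrant, about $10^\circ$ from the diagonal. They favored the gap $s_{xy}\propto\cos k_x\cos k_y$, having found that a $d$-wave gap with a superlattice could imitate the $X$ quadrant but not the $Y$ quadrant. Later work traced the $X$ quadrant structure to superlattice replicas and established a $d$-wave gap [2,3]. The superlattice is now known to hybridize the sheets, with a matrix element $V\approx12.5$ meV [4,5]. Norman [6] recently found that this is close to the value at which new nodes form at the first replica crossing.

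These calculations retain at most three sheets. The omitted ones produce arbitrarily small energy denominators, so it is not obvious that they can be dropped. Berg, Chen and Kivelson [7] proved that nodes survive a weak *commensurate* perturbation which does not nest them and which is invariant under time reversal followed by a translation. They posed the incommensurate case as an open problem.

The closest rigorous results are those of Mastropietro for a three-dimensional Weyl semimetal [8] and of Jauslin and Mastropietro for twisted bilayer graphene [9]. Both control Green functions by a renormalization group expansion under Diophantine conditions. Ref. [8] includes interactions and holds the nodes fixed with a counterterm. Stability of two-dimensional Dirac models has also been seen numerically [10].

We obtain the following results, within one-band mean-field theory with a prescribed modulation.

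(1) A weak modulation with any finite number of Diophantine wave vectors, in the symmetry class of Ref. [7], can be transformed away at zero energy for most chemical potentials. The number of nodes is unchanged, and we find the exact coefficient of the $E^2$ law for the number of states (Theorem 1).

(2) A weak diagonal modulation cannot gap the $d$-wave state, whatever its period or profile (Theorem 2).

(3) At the measured $V$, the $d$-wave node in the $Y$ quadrant stays within $0.1^\circ$ of the diagonal. A $10^\circ$ splitting would require $V>45$ meV (Theorem 3).

(4) The criterion for new nodes in Refs. [1,6] is the first of an infinite sequence. The number of nodes is unbounded as $V$ and the gap become small (Theorem 4).

(5) Arbitrarily weak harmonics of the superlattice can fully gap the $s_{xy}$ state. The same is true of the $d$-wave state for a modulation along the bonds, so the exceptional set in (1) is necessary (Theorem 5).

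## 2. Normal State

Write $\mathbf k=(u+p,\,u-p)$, with $u$ defined modulo $2\pi$ and $|p|\le\pi/2$. The superlattice vector $(Q,Q)$ shifts $u$ by $Q\approx0.21\pi$ and conserves $p$. We call a line of fixed $p$ a *fiber*. The fiber $p=0$ is the $\Gamma Y$ line, and $\Gamma X$ is the line $u=0$.

Put $\xi=\cos u$, $\zeta=\cos p$ and $t=\xi\zeta$. The six-term tight binding fit of Ref. [1] becomes, in meV,

$$
\epsilon=-34-133.2\,t-246.4\,t^2+(63.4-223.4\,t)(\xi-\zeta)^2+204(\xi^2-\zeta^2)^2. \tag{1}
$$

We need three of its properties.

**(N1)** On the diagonal, $\epsilon=f(\xi)=233.4-483.4\xi-144.2\xi^2-223.4\xi^3+204\xi^4$. Since $f'<0$ on $[-1,1]$, there is a single crossing, at $\xi\approx0.412$, or $u=k_N\approx0.365\pi$. There $\partial\epsilon/\partial\zeta\approx470$ meV. Also, $\epsilon(0,p)=f(\cos p)$ and $\epsilon(\pi,p)=f(-\cos p)>0$.

**(N2)** If $|\xi|\ge0.78$ and $|p|\le\pi/6$, then $|\epsilon|\ge K=200$ meV. To see this, note that $|t|\ge0.675$. For $\xi>0$ the fourth term of (1) is nonpositive and the fifth is below 32, so $\epsilon<-34-89-112+32=-203$. For $\xi<0$ we have $(\xi-\zeta)^2\ge4|t|$, so $\epsilon\ge-34+386.8|t|+647.2t^2>500$.

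**(N3)** On the line $k_x=\pi/2$, $\epsilon=233.4-241.7\cos k_y-153.9\cos^2k_y$. Its only zeros are simple ones at $k_y=\pm\kappa$, with $\kappa\approx0.26\pi$.

## 3. Superconducting State

This section allows any band, any gap, and modulations in any direction. The uniform Bogoliubov–de Gennes Hamiltonian is

$$
h(k)=\epsilon(k)\tau_3+\Delta(k)\tau_1,\qquad z=\epsilon+i\Delta,\qquad h^2=|z|^2 .
$$

Nodes are zeros of $z$. The chemical potential $\mu$, included in $\epsilon$, ranges over a compact interval $I$.

Let $\Lambda$ be the subgroup of the Brillouin torus $\mathbb T^2$ generated by wave vectors $Q_1,\dots,Q_d$. For $q\in\Lambda$, let $|q|$ be the least $\sum|m_i|$ with $q=\sum m_iQ_i$. Let $\|k\|$ be the distance from $k$ to $0$ on the torus. We consider operators

$$
(W\phi)(k)=\sum_{q\in\Lambda}w_q(k)\,\phi(k-q),\qquad
\|W\|_\sigma=\sum_q e^{\sigma|q|}\,\|w_q\|_{\rm Lip},
$$

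where the $w_q$ are $2\times2$ matrices. The Lipschitz norm is the supremum plus the Lipschitz constant in $(k,\mu)$, with $\mu$ in the set under consideration. The norm $\|\cdot\|_\sigma$ is submultiplicative, is invariant under taking adjoints, and dominates the operator norm.

Fix a character $\chi:\Lambda\to\{\pm1\}$. Call $W$ *odd* if $\tau_2w_q\tau_2=-\chi(q)w_q$, and *even* if the sign is reversed. Parities multiply under products.

- For $\chi=1$, the odd operators include all time-reversal invariant modulations of the site energy, hopping and singlet pairing.
- Time reversal followed by a translation $R$ corresponds to $\chi(q)=e^{iq\cdot R}$. This admits collinear spin density waves and orbital currents, as in Ref. [7].

The $q=0$ term of an odd Hermitian operator is a real combination of $\tau_1$ and $\tau_3$.

We make three assumptions.

**(A)** The function $z$ is $C^2$ in $(k,\mu)$. Its zeros are $k_1(\mu),\dots,k_n(\mu)$, each with nonzero Jacobian.

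**(B)** For some $\beta>d$ and $\gamma_0>0$, $\|q\|\ge\gamma_0|q|^{-\beta}$ for all nonzero $q\in\Lambda$.

**(C)** For each $i\ne l$, either $k_i-k_l$ has nonzero $\mu$ derivative throughout $I$, or it stays outside the closure of $\Lambda$.

Condition (B) holds for almost every choice of wave vectors, for almost every diagonal vector $(Q,Q)$, and for every commensurate modulation.

Let $N(E)$ be the number of states per site of $H=h+W$ with energy in $[0,E)$.

**Theorem 1.** *Assume (A)–(C) and fix $\sigma>0$. There are constants $c,C>0$ with the following property. Let $0<\gamma\le c$. Let $W$ be odd and Hermitian, with coefficients $C^1$ in $k$, and suppose $\eta=\|W\|_\sigma\le c\gamma^4$. Then for all $\mu\in I$ outside a set of measure at most $C\gamma$:*

*(a) There is an invertible even operator $G$, with $\|G-1\|_{\sigma/2}\le C\eta/\gamma^2$, such that*

$$
G^\dagger HG=h_*(k)=\epsilon_*(k)\tau_3+\Delta_*(k)\tau_1 . \tag{2}
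$$

*The function $h_*$ has exactly $n$ nodes $k_i^*$. They lie within $C\eta$ of the $k_i$ and have nonzero Jacobians $J_i=\det\partial(\epsilon_*,\Delta_*)/\partial(k_x,k_y)$.*

*(b) Let $\Gamma_i$ be the $q=0$ coefficient of $\Gamma=G^\dagger G$ at $k_i^*$. As $E\to0^+$,*

$$
N(E)=\frac{E^2}{4\pi}\sum_{i=1}^n\frac{\det\Gamma_i}{|J_i|}+o(E^2). \tag{3}
$$

The proof is a Newton iteration of the kind used for quasiperiodic Schrödinger operators [11], but $G$ is not required to be unitary. A unitary transformation has energy differences as denominators, and these vanish along curves. A congruence has the denominator $|z(k)|^2+|z(k-q)|^2$, which is small only if both momenta are near nodes.

**Proof.** Constants $c,C$ may change from line to line.

*Step 1: perturbed nodes.* Let $g=g_3\tau_3+g_1\tau_1$ be a real term with small Lipschitz norm on $\mathbb T^2\times O$, where $O\subset I$. We claim that for $\mu\in O$ the function $z'=z+g_3+ig_1$ has exactly $n$ zeros $k_i'$, and

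$$
\|k_i'-k_i\|_{{\rm Lip}(O)}\le C\|g\|_{\rm Lip},\qquad |z'(k)|\ge c\min_i\|k-k_i'\|. \tag{4}
$$

Outside small fixed discs around the $k_i$, $|z|$ is bounded below. On each disc $z(\cdot,\mu)$ has a $C^2$ inverse $\Phi(\cdot,\mu)$. In the variable $y=z(k)$, a zero solves $y=-(g_3+ig_1)(\Phi(y,\mu),\mu)$. This map is a contraction, and its fixed point has Lipschitz norm at most $C\|g\|_{\rm Lip}$ in $\mu$. The map $z'$ remains bi-Lipschitz on the disc. This proves (4).

*Step 2: one iteration.* Put $\sigma_j=\sigma(1+2^{-j})/2$ and $\gamma_j=2^{-j}\gamma$. Start from $h_0=h$, $W_0=W$ and $O_0=I$.

Suppose that on $O_j$ we have reached $h_j+W_j$, where $W_j$ is odd and Hermitian and $\|h_j-h\|_{\rm Lip}\le2\eta$. Write $\eta_j=\|W_j\|_{\sigma_j}$, and let $k_i^j$ be the nodes of $h_j$. Let $O_{j+1}$ be the set of $\mu\in O_j$ such that

$$
\|k_i^j-k_l^j-q\|\ge\gamma_j|q|^{-\beta}\qquad\text{for all }i,l\text{ and all }q\ne0. \tag{5}
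$$

On this set, (4) and the triangle inequality give

$$
D_q(k):=|z_j(k)|^2+|z_j(k-q)|^2\ge c\,\gamma_j^2|q|^{-2\beta}.
$$

Let $w_q$ now denote the coefficients of $W_j$. Define an even operator $S$ by $S_0=0$ and

$$
S_q(k)=-\frac{h_j(k)\,w_q(k)}{D_q(k)}\qquad(q\neq0). \tag{6}
$$

Hermiticity means $w_{-q}(k-q)^\dagger=w_q(k)$. Hence $(S^\dagger)_q(k)=-w_q(k)h_j(k-q)/D_q(k)$. Since $h_j^2=|z_j|^2$, it follows that

$$
(h_jS+S^\dagger h_j)_q=-w_q\qquad(q\ne0).
$$

Therefore $(1+S)^\dagger(h_j+W_j)(1+S)=h_{j+1}+W_{j+1}$, where

$$
h_{j+1}=h_j+w_0,\qquad W_{j+1}=S^\dagger W_j+W_jS+S^\dagger(h_j+W_j)S. \tag{7}
$$

The operator $W_{j+1}$ is again odd and Hermitian.

To estimate $S$, regard $v=(z_j(k),z_j(k-q))$ as a vector in $\mathbb R^4$, so that $D_q=|v|^2$. The identity

$$
\left|\frac{v}{|v|^2}-\frac{v'}{|v'|^2}\right|=\frac{|v-v'|}{|v|\,|v'|}
$$

gives $\|h_j/D_q\|_{\rm Lip}\le C\gamma_j^{-2}|q|^{2\beta}$ on $\mathbb T^2\times O_{j+1}$. The power of $|q|$ is absorbed by lowering $\sigma_j$ to $\sigma_{j+1}$. With $B=4^{1+\beta}$, we obtain

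$$
\|S\|_{\sigma_{j+1}}\le C\gamma^{-2}B^j\eta_j,\qquad \eta_{j+1}\le C_1\gamma^{-4}B^{2j}\eta_j^2. \tag{8}
$$

*Step 3: convergence.* The numbers $y_j=C_1\gamma^{-4}B^{2j+2}\eta_j$ obey $y_{j+1}\le y_j^2$. For small $c$ we have $y_0\le1/2$, so $y_j\le2^{-j}y_0$. That is,

$$
\eta_j\le(2B^2)^{-j}\eta .
$$

Thus $\sum\eta_j\le2\eta$, which closes the induction. By (8), the norms of the successive operators $S$ sum to at most $C\eta/\gamma^2$. On $O=\bigcap O_j$, the ordered product of the factors $1+S$ converges to an invertible $G$, and $h_j$ converges to $h_*$. This gives (2).

At fixed $\mu$ every iterate is $C^1$ in $k$. Convergence is in the Lipschitz norm, so $h_*$ is $C^1$ as well. Step 1 now gives the statements about its nodes.

*Step 4: the excluded set.* For small $\gamma$, condition (5) holds automatically when $i=l$, by (B). It also holds for pairs of the second kind in (C).

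For pairs of the first kind, divide $I$ into finitely many short intervals on which $k_i-k_l$ is bi-Lipschitz in $\mu$. By (4), $k_i^j-k_l^j$ is bi-Lipschitz on the part of $O_j$ in each interval, uniformly in $j$. A given $q$ therefore excludes a set of measure at most $C\gamma_j|q|^{-\beta}$. Since $\beta>d$, the sum over $q$ and $j$ is at most $C\gamma$. This proves (a).

Note also that (4) gives $\|k_i^*-k_i^j\|\le C\sum_{r\ge j}\eta_r=o(\gamma_j)$. Taking $j$ large in (5) shows that

$$
k_i^*-k_l^*\ne q\qquad\text{for every nonzero }q\in\Lambda. \tag{9}
$$

*Step 5: counting states.* Sliding the modulation multiplies each $w_q$ by a character of $\Lambda$, and (2) holds for the whole resulting family. Such covariant families form a von Neumann algebra with a finite trace, the trace per site [12].

For Hermitian $M$ in this algebra, let $n_-(M)$ be the trace of its negative spectral projection. Equivalently, it is the largest trace of a projection on whose range the form of $M$ is negative. So $n_-$ is decreasing in $M$ and invariant under congruence. Since $n_-(h_*)=1$,

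$$
N(E)=n_-(h_*-E\Gamma)-1 .
$$

Fix a small $a>0$, and let $R$ be the union of discs of radius $\rho$ around the $k_i^*$. By (9), any given $q\neq0$ fails to connect two points of $R$ once $\rho$ is small. The coefficients of $\Gamma$ are continuous and summable. Hence, for small $\rho$, the compression of $\Gamma$ to $R$ is within $a$ of the operator that multiplies by $\Gamma_i$ on the $i$th disc.

The Cauchy–Schwarz inequality for the cross terms then gives $\Gamma_-\le\Gamma\le\Gamma_+$. Here $\Gamma_\pm$ multiplies by $\Gamma_i\pm2a$ on the $i$th disc, and by a constant $\pm C_a$ outside $R$.

For small $E$, the matrix $h_*-E\Gamma_\pm$ has one negative eigenvalue outside $R$. Since $\Gamma$ is even, $\Gamma_i$ is a combination of $1$ and $\tau_2$. On the discs, therefore,

$$
\det(h_*-E\Gamma_\pm)=E^2\det\Gamma_\pm-|z_*|^2 .
$$

There are two negative eigenvalues exactly where this is positive. That region has area $\pi E^2\det(\Gamma_i\pm2a)/|J_i|+o(E^2)$. Divide by $(2\pi)^2$ and let $a\to0$ to obtain (3). ∎

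Applying $G$ to a plane wave at $k_i^*$ gives an exact zero-energy state of $H$. Its components at $k_i^*+q$ decay exponentially in $|q|$, and these are the replica nodes seen in ARPES. Although there are infinitely many replicas, (3) contains only $n$ terms, and there is no residual density of states.

## 4. $d$-Wave Models

We now use the band (1) and the gap

$$
\Delta=\tfrac12\Delta_0(\cos k_x-\cos k_y)=-\Delta_0\sin u\sin p .
$$

By (N1) there are four nodes $(\pm k_N,\pm k_N)$. All their differences move with $\mu$, so (A) and (C) hold on a short interval $I$.

Suppose the superlattice is real and symmetric under the mirror $k_x\leftrightarrow k_y$. Equations (6) and (7) preserve both symmetries. Thus $h_*$ is even in $k$, and its node set is mirror symmetric. Each node is unique in its disc, so for the $\mu$ of Theorem 1 all four stay exactly on the diagonals.

The rest of this section does not exclude any chemical potentials on arithmetic grounds.

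### Protection of the nodes

A real modulation gives $H=\hat\epsilon\tau_3+\hat\Delta\tau_1$, with Hermitian operators $\hat\epsilon$ and $\hat\Delta$. In the eigenbasis of $\tau_2$, $H$ is off-diagonal with blocks $A=\hat\epsilon+i\hat\Delta$ and $A^\dagger$. So $H$ is gapped exactly when $A$ is invertible.

Suppose the modulation is bounded, has finite range, and is invariant under translation by $(1,-1)$. Its profile in $n=r_x+r_y$ is arbitrary. Then $A$ decomposes into operators $A(p)$ on $\ell^2(\mathbb Z)$, which are norm continuous in $p$. We call a fiber *nodal* if $A(p)$ is not invertible.

On a fiber that is not nodal, let $\nu(p)$ be the Fredholm index of the compression of $A(p)$ to $n\ge0$. This integer is unchanged by continuous deformations through invertible operators of this type. For multiplication by a continuous function of $u$, it equals the winding number of that function, up to a fixed sign [13]. Using this winding number to protect nodes is a known idea [14]. The index form needs no periodicity.

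**Theorem 2.** *Let $w$ be the operator norm of the change in $A$, and let $g(p)=\min_u|z(u,p)|$. If $w<g(p_1)$ for some $0<p_1<k_N$, there is a nodal fiber with $|p|<p_1$. If also $w<g(\pi/2)$, there are nodal fibers in both $(p_1,\pi/2)$ and $(-\pi/2,-p_1)$.*

**Proof.** For $p\ne0$, the curve $z(u,p)$ meets the real axis only at $u=0$ and $u=\pi$. By (N1), its winding number is $\pm1$ for $0<|p|<k_N$, with opposite signs at $p$ and $-p$. It is zero for $k_N<|p|\le\pi/2$.

Where $w<g(p)$, the modulation can be switched on without losing invertibility, so $\nu(p)$ keeps its unperturbed value. A nodal fiber must lie between any two fibers with different $\nu$. ∎

### The $Y$ quadrant

Take the potential $2V\cos Qn$ used in Ref. [1]. On functions of $u$,

$$
A(p)=\epsilon+i\Delta+VT,\qquad (T\phi)(u)=\phi(u+Q)+\phi(u-Q). \tag{10}
$$

**Theorem 3.** *Let $0<Q\le0.215\pi$ and $0\le V<K=200$ meV. Every nodal fiber with $|p|\le\pi/6$ satisfies*

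$$
|\sin p|\le\frac{V^3}{\Delta_0\,(K-V)^2\sin Q}. \tag{11}
$$

*If the right side is less than $1/2$, such a fiber exists.*

**Proof.** Let $F$ be the set of $u$ within $Q$ of $0$ or $\pi$. Split a normalized $\phi$ into its parts $\phi_F$ on $F$ and $\phi_O$ off $F$, and put $r=\|A\phi\|$.

On $F$ we have $|\epsilon|\ge K$ by (N2). Of the two shifts in $T$, the one directed toward $0$ or $\pi$ maps $F$ onto itself. The other maps $F$ one-to-one into its complement, because $4Q<\pi$. Hence

$$
(K-V)\|\phi_F\|\le V\|\phi_O\|+r. \tag{12}
$$

Next let $s(u)={\rm sgn}\sin u$, and take the imaginary part of $\langle s\phi,A\phi\rangle$. The term $\epsilon$ drops out. The term $VT$ contributes only through pairs $u,u+Q$ with opposite $s$. These pairs cover $F$ exactly once, so this contribution is at most $V\|\phi_F\|^2$ in modulus. Since $|\sin u|\ge\sin Q$ off $F$,

$$
\Delta_0|\sin p|\sin Q\;\|\phi_O\|^2\le V\|\phi_F\|^2+r. \tag{13}
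$$

Both inequalities also hold for $A^\dagger$. On a nodal fiber, $r\to0$ along some sequence, for either $A$ or $A^\dagger$. Then (12) keeps $\|\phi_O\|$ away from zero, and combining (12) with (13) gives (11).

If the right side of (11) is below $1/2$, the fibers $p=\pm\pi/6$ remain invertible as $V$ is reduced to zero. Their indices are therefore opposite and nonzero, and a nodal fiber lies between them. ∎

Take $Q=0.21\pi$. The bound (11) is $0.0019$ for the parameters of Ref. [1], $\Delta_0=25$ meV and $V=10$ meV. It is $0.0023$ for those of Ref. [6], $\Delta_0=40$ meV and $V=12.5$ meV. The Fermi surface angle measured from $Y$ obeys $\tan\theta=|p|/(\pi-|u|)$, so both bounds are below $0.1^\circ$.

A node at $10^\circ$ has $|\sin p|>0.3$. With $\Delta_0=25$ meV, this requires $V>45$ meV. The conclusion drawn from three sheets in Ref. [1], that the superlattice cannot produce such a splitting in the $Y$ quadrant, thus holds to all orders and with a wide margin.

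### Crossings of higher order

We keep the model (10), with $Q/\pi$ irrational. Fix $0<p_0<\pi/2$ and integers $L\ge m\ge1$. Call the zeros of $\epsilon(\cdot,p_0)$ Fermi points, and assume the following.

- All Fermi points are simple.
- One of them obeys $2u_1\equiv mQ\pmod{2\pi}$ and $\partial_p\epsilon(u_1,p_0)\ne0$.
- Apart from the pair $\pm u_1$, no two Fermi points differ by $jQ$ with $|j|\le L$.

The main sheet then crosses its $m$th replica on this fiber. Define

$$
V_m=\frac{V^m}{\prod_{j=1}^{m-1}|\epsilon(u_1-jQ,p_0)|},\qquad \Delta_c=\Delta_0|\sin p_0\sin u_1| .
$$

**Theorem 4.** *Fix $0<a<1$ and a sufficiently short interval $J$ centered at $p_0$. Let $V$ be sufficiently small, and let $\Delta_0\ge V^{L+1/2}$, with energies in eV. If $V_m<(1-a)\Delta_c$, then $J$ contains no nodal fiber. If $V_m>(1+a)\Delta_c$, it contains at least two.*

**Proof.** Let $R$ be the union of intervals of half-width $\rho$ around the Fermi points, and let $R'$ be its complement. We choose first $\rho$, then $J$, then $V$ small. The symbol $o(1)$ denotes a quantity made small by these choices.

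*Reduction to $R$.* For $p\in J$, $|\epsilon|$ is bounded below on $R'$. So $A_{R'R'}$ is invertible, and $A$ is invertible exactly when

$$
\mathcal F=A_{RR}-A_{RR'}A_{R'R'}^{-1}A_{R'R}
$$

is. For any bounded real function $\Delta(u)$, the resolvent identity gives $\mathcal F=\mathcal F|_{\Delta=0}+i\Delta+O(V^2\|\Delta\|_\infty)$.

Expand $\mathcal F|_{\Delta=0}$ in powers of $V$ through order $L$. Each term is a sum over paths with steps $\pm Q$. By assumption, such a path either returns to its starting point or joins $u_1+x$ to $-u_1+x$. Hence

$$
\mathcal F=\mathcal B+i\Delta+O(V^{L+1}+V^2\Delta_0), \tag{14}
$$

and the error is $o(\Delta_0)$. On the intervals away from $\pm u_1$, $\mathcal B$ is a real scalar function. On the pair of points $\pm u_1+x$, the reflection $u\to-u$ shows that it has the form

$$
\begin{pmatrix}e(x)&b(x)\\ b(x)&e(-x)\end{pmatrix}.
$$

Here $e(x)=\epsilon(u_1+x,p)+O(V^2)$ in the $C^1$ norm. The shortest path joining the pair is unique, so $|b(x)|=V_m(1+o(1))$.

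*Below threshold.* Let $s={\rm sgn}\,\Delta$ on $R$, and write ${\rm Im}\,M=(M-M^\dagger)/2i$. On the pair, ${\rm Im}\,[s(\mathcal B+i\Delta)]\ge\Delta_c(1-o(1))-|b(x)|$. On the other intervals it equals $|\Delta|\ge c\Delta_0$. If $V_m<(1-a)\Delta_c$, then ${\rm Im}(s\mathcal F)\geq c\Delta_0$ by (14). Thus $A$ is invertible throughout $J$.

*The ends of $J$.* On these two fibers no pair of Fermi points is resonant through order $L$, because $u_1$ moves with $p$. Repeat the reduction with intervals adapted to them. Now $\mathcal B$ is scalar, so ${\rm Im}(s\mathcal F)\ge c\Delta_0$. This remains true as $V$ is reduced to zero at fixed $\Delta_0$. Both ends therefore have the index $\nu_0$ of the uniform system, which is constant on $J$.

*Above threshold.* Choose $p_*$ in the interior of $J$ with $e(0)=0$. This is possible because $\partial_p\epsilon\ne0$. Then $e(\pm x)=\pm x(v+o(1))$ with $v\ne0$. Both eigenvalues of the pair block consequently have modulus at least $V_m(1-o(1))$.

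Let $\tilde\Delta$ be a smooth function, bounded by $\Delta_0$, that equals $-\Delta$ on the interval around $-u_1$ and equals $\Delta$ on the rest of $R$. Deform $\Delta$ linearly into $\tilde\Delta$. On the pair, its modulus never exceeds $\Delta_c(1+o(1))$. If $V_m>(1+a)\Delta_c$, the inverse of $\mathcal B+i\Delta$ stays bounded by $C/\Delta_0$. By (14), $A$ stays invertible.

The sign of $\tilde\Delta$ is the same on both members of the pair, so it commutes with $\mathcal B$. The positivity argument now lets us reduce $V$ to zero. Thus $\nu(p_*)$ is the index of $\epsilon+i\tilde\Delta$.

A winding number equals $-\frac12\sum{\rm sgn}(\Delta\,\partial_u\epsilon)$, summed over Fermi points. Exactly one term has changed sign, so $\nu(p_*)=\nu_0\pm1$. There is a nodal fiber on each side of $p_*$. ∎

For $m=1$ the threshold is $V=\Delta_c$, as in Refs. [1,6], now with all sheets included. The merging of nodes found in Ref. [6] at $V\approx24.5$ meV lies outside this small-$V$ regime.

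**Corollary.** *For every $N$, there are arbitrarily small $V$ and $\Delta_0$ for which (10) has at least $2N$ nodal fibers.*

**Proof.** By (N1), a fiber with small $p>0$ has only two Fermi points, and $\partial_p\epsilon\ne0$ at them. The multiples of $Q$ are dense, so infinitely many such fibers satisfy the hypotheses of Theorem 4, for every $L\ge m$. Choose $N$ of them. Let $L$ be the largest of their orders, and put $\Delta_0=V^{L+1/2}$. Then $V_m/\Delta_c\to\infty$ at each crossing as $V\to0$. ∎

Theorem 1 therefore cannot hold with a smallness condition independent of $\Delta_0$. A proliferation of Dirac points has been reported for other quasiperiodic models [15].

## 5. Anisotropic $s$-Wave Models

For $\Delta=\Delta_0\cos k_x\cos k_y$, property (N3) gives eight simple nodes, at $(\pm\pi/2,\pm\kappa)$ and $(\pm\kappa,\pm\pi/2)$. The only node differences that do not move with $\mu$ are $(\pi,0)$ and $(0,\pi)$, and these lie off the diagonal. Theorem 1 therefore applies to a Diophantine diagonal superlattice, and the eight nodes survive for most $\mu$.

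There is, however, no analogue of Theorem 2. Nesting is known to endanger nodes in commensurate states [7,16], and an incommensurate vector always has harmonics that nearly nest.

**Theorem 5.** *Let $Q/\pi$ be irrational. For the $s_{xy}$ gap there are real modulations of the site energy and on-site pairing, of arbitrarily small amplitude and built from two harmonics of $(Q,Q)$, that gap the entire spectrum. For the $d$-wave gap the same is true with one harmonic of $(Q,0)$.*

**Proof.** In the $s_{xy}$ case, put $a_{1,2}=(\pi/2\mp\kappa)/2$. The nodes form four pairs,

$$
u=\pm a_1\ \text{ on each fiber }p=\pm a_2,\qquad u=\pm a_2\ \text{ on each fiber }p=\pm a_1 .
$$

Since $0<2a_1<2a_2<\pi$, the shifts $2a_1$ and $2a_2$ connect only these pairs. In the $d$-wave case there are two pairs, each separated by $(2k_N,0)$.

In both cases the members $k,k'$ of a pair are exchanged by a mirror under which $z$ is even. The linearizations of $z$ at $k+x$ and $k'+x$ thus have opposite orientations. We can write them as $y$ and $\alpha_1y+\alpha_2\bar y$, where $y$ is a complex coordinate for $x$ and $|\alpha_2|>|\alpha_1|$.

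Given a small $b>0$, choose a harmonic $q$ with $\|q-(k-k')\|\le b^2$. Add to $A$ the term $2b\sqrt{-\alpha_2}\cos(q\cdot r)$. Its real part modulates the site energy, and its imaginary part modulates the pairing. The linearized $2\times2$ block of the pair has determinant

$$
\alpha_1y^2+\alpha_2|y|^2+\alpha_2b^2 ,
$$

whose modulus is at least $(|\alpha_2|-|\alpha_1|)|y|^2+|\alpha_2|b^2$. Its smallest singular value is therefore at least $c(|x|+b)$. The pair $-k,-k'$ has the same determinant, because $z$ is even in $k$. In the $s_{xy}$ case we add one such term for each of the two shifts.

Take the Schur complement onto discs of radius $\rho$ around $\pm k$ and $\pm(k-q)$, for all the pairs. It differs from the linearized blocks by a pointwise error $O(\rho|x|)$ and an operator error $O(b^2/\rho)$. Choosing first $\rho$ and then $b$ small makes it invertible. Hence $A$ is invertible. ∎

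For the $d$-wave gap with wave vector $(Q,0)$, the condition $2k_N\equiv mQ$ holds for some $m$ on a dense set of $\mu$. At each such $\mu$ the harmonic can be kept fixed, so $\|W\|_\sigma\to0$ as $b\to0$. The resulting gap persists over an interval of $\mu$. The exceptional set in Theorem 1 is therefore unavoidable and can have positive measure.

## 6. Conclusions

The stability theorem for commensurate orders extends to Diophantine incommensurate orders, outside a small but necessary set of chemical potentials. The modulated superconductor is then congruent to a uniform one, with the low-energy law (3).

The diagonal superlattice of Bi-2212 separates the two gaps compared in Ref. [1]. Weak harmonics can remove all the nodes of the $s_{xy}$ state, but they cannot gap the $d$-wave state. The $d$-wave state instead acquires new nodes each time a coupling $V_m$ exceeds the gap at the corresponding crossing.

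The constants in Theorems 1 and 4 have not been evaluated, and we do not claim that these two theorems reach the measured $V$. Theorem 3 does, and it rules out the superlattice potential as a source of any observable splitting of the $Y$ quadrant node. Bilayer splitting and self-consistency of the gap are not treated here.
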